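\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\la}{{\lambda}}

\begin{document}
\title[Pointwise theorems for nonconventional arrays]{Pointwise Ergodic Theorems for Nonconventional Arrays and a Sweeping Out Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A30 Secondary: 37A35, 37A44, 42B25}
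\keywords{Nonconventional averages, triangular arrays, almost everywhere convergence, strong sweeping out, Pinsker factor}

\begin{abstract}
We determine for which polynomials $P_j(n,N)$ the averages
$N^{-1}\sum_{n=1}^N\prod_{j=1}^\ell T^{P_j(n,N)}f_j$ of a $\bbZ^d$ action with completely positive entropy converge almost everywhere for all bounded $f_j$. This happens if and only if each $P_j$ is a polynomial in one linear form $p_jn+q_jN$, which answers a question of Kifer for these systems. Both implications are proved for general actions. Any other polynomial produces strong sweeping out in every free action and along every set of $N$'s of positive upper density. For polynomials in linear forms the Pinsker factor is characteristic for pointwise convergence, and for arbitrary polynomials this remains true outside of a zero density set of $N$'s depending on the point. Mixing of all orders cannot replace the entropy assumption, already for the pair $n,\,N-n$. The method shows also that the pointwise ergodic theorem for discrete spheres fails in $\bbZ^3$, even when the squared radii are prime.
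\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Furstenberg's proof \cite{Fu} of Szemer\'edi's theorem in 1977 initiated the study of the nonconventional averages
\begin{equation}\label{1.1}
\frac 1N\sum_{n=1}^N\prod_{j=1}^\ell T^{P_j(n)}f_j,
\end{equation}
where $T$ preserves a probability measure, the $f_j$ are bounded and the $P_j$ are integer valued polynomials. If $T$ is weakly mixing and the polynomials and their differences are nonconstant, then (\ref{1.1}) tends in $L^2$ to the product of the integrals \cite{Be}. Almost everywhere (a.e.) convergence is much harder. Bourgain established it for one polynomial \cite{Bo1} and for two linear ones \cite{Bo2}. Derrien and Lesigne \cite{DL} obtained it for any number of polynomials when $T$ is a K-automorphism (see \cite{Xi} for $\bbZ^d$ actions). The recent preprint \cite{OA} proves it for $P_j(n)=jn$ and any mixing $T$.

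Kifer \cite{Ki} allowed the exponents to depend also on the number of summands and considered averages of nonconventional arrays
\begin{equation}\label{1.2}
A_N(f_1,\dots,f_\ell)=\frac 1N\sum_{n=1}^N\prod_{j=1}^\ell T^{P_j(n,N)}f_j.
\end{equation}
He proved $L^2$ convergence under weak mixing for exponents $P_j(n)+Q_j(N)$, also for commuting transformations, and under $2\ell$-mixing for general polynomials of two variables. In Remark 2.7 of \cite{Ki} he asked for the most general conditions under which (\ref{1.2}) converges a.e. Strong laws for linear arrays were obtained later in \cite[Ch.~3]{HK} under quantitative mixing and regularity assumptions. The case $\ell=1$, $P_1=n+Q(N)$ belongs to the theory of moving averages \cite{BJR}.

In this paper we find the exact condition on the polynomials. Each of them must satisfy
\begin{equation}\label{1.3}
\partial_NP_j=c_j\,\partial_nP_j\quad\mbox{for some constant }c_j,
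\end{equation}
i.e.\ it must be a polynomial in one linear form, and the forms may vary with $j$. Under (\ref{1.3}) the a.e.\ behavior of (\ref{1.2}) is determined by the zero entropy part of the system. In particular, the arrays with exponents $(n,\,N-n)$ or $(n^2,\,(N-n)^2)$ converge a.e.\ for every K-automorphism. If (\ref{1.3}) fails for one $j$, then a.e.\ convergence fails for indicator functions in \emph{every} aperiodic system, Bernoulli shifts included. It cannot be restored by passing to a set of $N$'s of positive upper density. This applies, for instance, to $n^2+N$, $n(N-n)$ and $nN$.

The main obstruction is arithmetic, and it is easily seen for $P=n^2+N$. Take a finite set $\cP$ of primes with $\sum 1/p$ large and $\sum 1/p^2$ small. Let $E$ be the set of integers divisible by $p^2$ for some $p\in\cP$, which has small density. Given an integer $x$, choose a large $N$ with $N\equiv-x \pmod{p^2}$ for all $p\in\cP$. Most $n\leq N$ have a prime factor in $\cP$, and for all these $n$ we have $x+P(n,N)\in E$. Thus no maximal inequality can hold. We will show that this phenomenon occurs whenever a critical value of $P(\cdot,N)$ moves with $N$. When the critical values do not move, $P$ satisfies a first order differential equation. Solving it we are left with (\ref{1.3}) and with two further families, each having an obstruction of its own.

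Congruences modulo many primes were used earlier to disprove pointwise theorems at the endpoint $L^1$, see \cite{BM} and \cite{LaV}. Here the additional parameter $N$ makes it possible to obtain divergence for bounded functions. The argument is not restricted to polynomial arrays, and we apply it also to averages over spheres in $\bbZ^3$.

\section{Preliminaries and main results}\label{sec2}

Let $T^v,\,v\in\bbZ^d$, be a measure preserving action on a standard probability space $(X,\cB,\mu)$, and write $T^vf=f\circ T^v$. The action is free if $\mu\{x:\,T^vx=x\}=0$ for all $v\ne0$. By a polynomial $P:\bbZ^2\to\bbZ^d$ we mean a polynomial map with rational coefficients and integer values. We call $P$ a \emph{ridge polynomial} if
\begin{equation}\label{2.1}
P(n,N)=R(pn+qN)
\end{equation}
for a polynomial $R$ of one variable and coprime integers $p\geq1$ and $q$. Then $R(\bbZ)\subset\bbZ^d$. Clearly, (\ref{2.1}) is equivalent to $\partial_NP=c\,\partial_nP$ with $c=q/p$. A nonconstant polynomial of $N$ alone is not a ridge polynomial.

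Let $\cN\subset\bbN$ be infinite, let $\nu_N,\,N\in\cN$, be finitely supported probability measures on $\bbZ^d$, and set $\nu_Nf=\sum_v\nu_N(v)T^vf$. We say that these averages are \emph{strongly sweeping out along} $\cN$ if
\begin{equation}\label{2.2}
\limsup_{N\to\infty,\,N\in\cN}\nu_N\bbI_B=1\quad\mbox{and}\quad
\liminf_{N\to\infty,\,N\in\cN}\nu_N\bbI_B=0\quad\mbox{a.e.}
\end{equation}
for a residual family of sets $B$ in the measure algebra. The upper density of $\cN$ is $\limsup_{M\to\infty}M^{-1}|\cN\cap[1,M]|$. Our first result concerns one function and needs no mixing assumption.

\begin{theorem}\label{thm2.1}
Let $P:\bbZ^2\to\bbZ^d$ be a polynomial and $A^P_Nf=N^{-1}\sum_{n=1}^NT^{P(n,N)}f$.

(i) If $P$ has the form (\ref{2.1}), then for every action and every $f\in L^r$, $r>1$, the averages $A^P_Nf$ converge a.e.\ as $N\to\infty$ along each residue class modulo $p$.

(ii) If $P$ is not a ridge polynomial, then for every free action the averages $A_N^P$ are strongly sweeping out along every set $\cN\subset\bbN$ of positive upper density.
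\end{theorem}

The substance of the theorem is part (ii). Part (i) follows quickly from Bourgain's theorem \cite{Bo1} in the multidimensional form of Mirek and Trojan \cite{MT}. It says that for any polynomial $Q:\bbZ^k\to\bbZ^d$ and $f\in L^r$, $1<r<\infty$, the averages $M^{-k}\sum_{m\in[1,M]^k}T^{Q(m)}f$ converge a.e., and
\begin{equation}\label{2.3}
\Big\|\sup_{M\geq1}M^{-k}\sum_{m\in[1,M]^k}T^{Q(m)}|f|\Big\|_r\leq C_{Q,r}\|f\|_r.
\end{equation}

For several functions we impose the nondegeneracy conditions of \cite[Theorem 2.9]{Ki}:
\begin{equation}\label{2.4}
\mbox{each $P_j$ depends on $n$, and $P_i-P_j$ is nonconstant for $i\ne j$.}
\end{equation}
Denote by $\Pi$ the Pinsker $\sigma$-algebra of the action, i.e.\ its largest factor of zero entropy.

\begin{theorem}\label{thm2.2}
Let the polynomials $P_1,\dots,P_\ell:\bbZ^2\to\bbZ^d$ satisfy (\ref{2.4}), let $f_j\in L^{r_j}$ with $\sum_j1/r_j<1$, and set
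\[
D_N=A_N(f_1,\dots,f_\ell)-A_N\big(E(f_1|\Pi),\dots,E(f_\ell|\Pi)\big).
\]

(i) We always have $M^{-1}\sum_{N=1}^M|D_N|\to0$ a.e.\ as $M\to\infty$.

(ii) If all $P_j$ are ridge polynomials, then $D_N\to0$ a.e.\ as $N\to\infty$.
\end{theorem}

An action on a nontrivial space has completely positive entropy if $\Pi$ is trivial. For $d=1$ these are the K-automorphisms, which include Bernoulli shifts and topologically mixing subshifts of finite type with Gibbs measures of H\"older potentials. Such an action is free, since otherwise ergodicity would make some $T^v$, $v\neq0$, the identity and the entropy would vanish. Taking all functions but one equal to $1$ in order to apply Theorem \ref{thm2.1}(ii), we obtain the following characterization.

\begin{corollary}\label{cor2.3}
Suppose that the action has completely positive entropy and that (\ref{2.4}) holds. The following assertions are equivalent.

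(a) $A_N(f_1,\dots,f_\ell)\to\prod_{j=1}^\ell\int f_jd\mu$ a.e.\ for all bounded measurable $f_j$.

(b) There is a set of $N$'s of positive upper density along which $A_N(f_1,\dots,f_\ell)$ converges a.e.\ for all indicator functions $f_j$.

(c) Every $P_j$ is a ridge polynomial.
\end{corollary}

For example, the averages of $T^n\hat T^Nf$, whose $L^2$ convergence is a case of \cite[Theorem 2.4]{Ki}, do not obey a pointwise theorem if $T$ and $\hat T$ generate a free $\bbZ^2$ action. By Theorem \ref{thm2.2}(i), even when (c) fails, the convergence in (a) takes place for a.e.\ $x$ along a set of $N$'s of density one. The corollary shows that no set of positive upper density can serve for all functions and almost all points at once.

For the ordinary averages with $P_j(n)=jn$, mixing is sufficient for a.e.\ convergence. For arrays this is no longer so.

\begin{theorem}\label{thm2.4}
Let $d=1$ and $P_j(n,N)=p_jn+q_jN$ with $p_j\ne0$, $j=1,\dots,\ell$.

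(i) If the ratios $q_j/p_j$ are not all equal, then there are a transformation $T$, mixing of all orders, and functions $f_j$ with values $\pm1$ such that $A_N(f_1,\dots,f_\ell)\to0$ in $L^2$, while $\limsup_{N\to\infty}A_N(f_1,\dots,f_\ell)=1$ a.e.

(ii) If the ratios are all equal and the $p_j$ are positive and distinct, then assertion (a) of Corollary \ref{cor2.3} holds for every invertible mixing $T$.
\end{theorem}

Part (ii) is a direct consequence of \cite{OA} and is included to show that (i) is sharp. We use \cite{OA} nowhere else.

Finally, consider the arrays given by the uniform measures $\sigma_N$ on the spheres $\{v\in\bbZ^d:\,|v|^2=N\}$. Magyar \cite{Ma} proved a pointwise ergodic theorem for them when $d\geq5$ and the action is totally ergodic. In lower dimensions there is an obvious obstruction, as the spheres with $N=4^k$ have a bounded number of points. We show that for $d=3$ discarding such radii does not help.

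\begin{theorem}\label{thm2.5}
For every free $\bbZ^3$ action the averages $\sigma_N$ are strongly sweeping out along the primes $N\equiv1\pmod{40}$.
\end{theorem}

\begin{remark}\label{rem2.6}
Our results identify the admissible polynomials and reduce the remaining part of Kifer's question to ridge polynomials in systems of zero entropy. We do not settle that case, which contains the Furstenberg--Bergelson--Leibman conjecture on (\ref{1.1}) for commuting transformations. By the maximal inequality (\ref{5.3}) below, in any given system it suffices to verify convergence for a dense family of functions.
\end{remark}

\section{Residues and sweeping out}\label{sec3}

In this section we prepare two general lemmas and prove Theorem \ref{thm2.5}. We write $\bbZ_q=\bbZ/q\bbZ$ and call $\la\in\bbZ^d$ primitive if its coordinates have greatest common divisor $1$.

\subsection{From cyclic groups to free actions}
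The first lemma is a form of the usual transference and category argument, cf.\ \cite{JR}.

\begin{lemma}\label{lem3.1}
Suppose that there are $\delta>0$ and a primitive $\la\in\bbZ^d$ with the following property. For all $\ve>0$ and $N_0$ there exist $q$ and $E\subset\bbZ_q$ with $|E|\leq\ve q$ such that for at least $\delta q$ residues $x\in\bbZ_q$,
\begin{equation}\label{3.1}
\nu_N\{v:\,x+\la\cdot v\in E\}\geq1-\ve\quad\mbox{for some }N\in\cN,\ N\geq N_0.
\end{equation}
Then in every free action the averages $\nu_N$ are strongly sweeping out along $\cN$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and $N_0$. Choose $k$ with $(1-\delta)^k<\eta$, and apply the assumption with $\ve=\eta/k$. Translating $E$ translates the set $W$ of residues satisfying (\ref{3.1}). The union of $k$ independent uniformly distributed translates of $W$ has expected density greater than $1-\eta$. Replacing $E$ by a suitable union of $k$ translates, we can therefore assume that $|E|\leq\eta q$ and that (\ref{3.1}) holds on a set $W$ with $|W|\geq(1-\eta)q$. Fix one value $N(x)$ for each $x\in W$.

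Let $L$ be a large multiple of $q$. By the Rokhlin lemma for free $\bbZ^d$ actions \cite{Co,KW} there is $F\in\cB$ such that the sets $T^vF$, $v\in[0,L)^d$, are disjoint and their union has measure greater than $1-\eta$. Let $B$ be the union of those of them for which $\la\cdot v\in E$. Since $\la\cdot v$ is equidistributed modulo $q$ on the cube, $\mu(B)\leq\eta$. If $x=\la\cdot v\in W$ and $v+\operatorname{supp}\nu_{N(x)}$ lies in the cube, then $\nu_{N(x)}\bbI_B\geq1-\eta$ on $T^vF$. Hence, for large $L$,
\begin{equation}\label{3.2}
\mu(B)\leq\eta,\qquad
\mu\Big\{\sup_{N\in\cN,\,N\geq N_0}\nu_N\bbI_B\geq1-\eta\Big\}\geq1-3\eta.
\end{equation}

For $m\geq2$ let $\mathcal O_m$ consist of the sets $B$ such that $\sup_{N\in\cN,\,N\geq m}\nu_N\bbI_B>1-1/m$ on a set of measure greater than $1-1/m$. Membership is witnessed by finitely many $N$, and each $\nu_N$ is continuous on $L^1$, so $\mathcal O_m$ is open in the measure algebra. It is stable under enlarging $B$, and by (\ref{3.2}) it contains sets of arbitrarily small measure. Thus it is dense. By Baire's theorem, for a residual family of sets $B$ both $B$ and $X\setminus B$ belong to all $\mathcal O_m$, which gives (\ref{2.2}).
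\end{proof}

\subsection{Products over primes}
A small bias at each prime can be accumulated, as in Kakutani's theorem on singularity of product measures \cite{Ka}.

\begin{lemma}\label{lem3.2}
Let $\cP$ be a set of primes. For $p\in\cP$ let $q_p$ be a power of $p$, and let $Y_p\in\bbZ_{q_p}$ be independent random variables such that $b_p=\bbP(Y_p=0)$ satisfy
\begin{equation}\label{3.3}
b_p\geq\frac 3{2q_p}\quad\mbox{and}\quad\sum_{p\in\cP}b_p=\infty.
\end{equation}
Then for any $\ve>0$ there are a finite set $\cP_0\subset\cP$ and a set $E\subset\bbZ_q=\prod_{p\in\cP_0}\bbZ_{q_p}$ such that $|E|\leq\ve q$ and $\bbP\big((Y_p)_{p\in\cP_0}\notin E\big)\leq\ve$.
\end{lemma}

\begin{proof}
Choose $\cP_0$ with $\Lambda=\sum_{p\in\cP_0}b_p\geq36/\ve$. Let $\omega(y)$ be the number of zero coordinates of $y\in\bbZ_q$, and set $E=\{y:\,\omega(y)\geq5\Lambda/6\}$. The mean of $\omega$ is at most $2\Lambda/3$ under the uniform distribution and equals $\Lambda$ under the distribution of $(Y_p)$. In both cases $\omega$ is a sum of independent indicators, so its variance is at most $\Lambda$. Both claims follow from Chebyshev's inequality.
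\end{proof}

\subsection{Proof of Theorem \ref{thm2.5}}
We use the following theorem of Linnik (see \cite[Section 1]{EMV}). Let $q$ be coprime to $30$, and let $N\to\infty$ through squarefree integers coprime to $q$ with $N\not\equiv7\pmod 8$ and $N\equiv\pm1\pmod 5$. Then the reduction of $\sigma_N$ modulo $q$ is asymptotically uniform on $\{v\in\bbZ_q^3:\,|v|^2=N\}$.

For a prime $p\equiv1\pmod4$, $p\geq13$, choose $x$ uniformly in $\bbZ_p$. Put $N=x^2$ if $x\ne0$ and $N=1$ otherwise. Next choose $v$ uniformly on the sphere $|v|^2=N$ in $\bbZ_p^3$, and set $Y_p=x+v_1$. Since $-N$ is a nonzero square, this sphere has $p^2+p$ points. If $x\ne0$, its points with $v_1=-x$ are the solutions of $v_2^2+v_3^2=0$, and there are $2p-1$ of them. Therefore
\[
b_p\geq\frac{p-1}p\cdot\frac{2p-1}{p^2+p}\geq\frac3{2p},
\]
so (\ref{3.3}) holds with $q_p=p$.

Perform these choices independently for different $p$ and apply Lemma \ref{lem3.2} with $\ve/4$. The Chinese remainder theorem and Markov's inequality show that for at least half of the $x\in\bbZ_q$ there is an invertible residue $N(x)$ such that $x+v_1\in E$ for a proportion at least $1-\ve/2$ of the points of the sphere $|v|^2=N(x)$ in $\bbZ_q^3$. By Dirichlet's theorem there are infinitely many primes $N\equiv1\pmod{40}$ in the class $N(x)$. By Linnik's theorem all large ones satisfy (\ref{3.1}) with $\nu_N=\sigma_N$ and $\la=(1,0,0)$. Lemma \ref{lem3.1} completes the proof. \qed

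\section{Polynomial arrays with one function}\label{sec4}

In this section we establish Theorem \ref{thm2.1}.

\subsection{An algebraic alternative}
First, we pass to scalar polynomials.

\begin{lemma}\label{lem4.1}
If $P:\bbZ^2\to\bbZ^d$ is not a ridge polynomial, then $\la\cdot P$ is not a ridge polynomial for some primitive $\la\in\bbZ^d$.
\end{lemma}

\begin{proof}
Consider the linear maps $\Phi\la=\la\cdot\partial_nP$ and $\Psi\la=\la\cdot\partial_NP$ from $\bbQ^d$ to $\bbQ[n,N]$. If the conclusion fails, then $\Psi\la\in\bbQ\,\Phi\la$ for all $\la$. In particular $\ker\Phi\subset\ker\Psi$, and so $\Psi=\Theta\Phi$ for a linear operator $\Theta$ on the image of $\Phi$. Every nonzero vector is an eigenvector of $\Theta$, so $\Theta$ is a rational scalar $c$. Then $\partial_NP=c\,\partial_nP$, a contradiction.
\end{proof}

The three cases of the next lemma are represented by $n^2+N$, $nN$ and $n+N^2$.

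\begin{lemma}\label{lem4.2}
If $P:\bbZ^2\to\bbZ$ is not a ridge polynomial, then at least one of the following holds.

(a) There is an irreducible plane curve over $\overline\bbQ$ on which $\partial_nP$ vanishes and on which neither $N$ nor $P$ is constant.

(b) $P$ depends on $n$, but $P(\cdot,\theta)$ is constant for some algebraic number $\theta$.

(c) $P(n,N)=cN^D+{}$terms of total degree less than $D$, where $c\ne0$ and $D\geq1$.
\end{lemma}

\begin{proof}
Let $e$ be the degree of $P$ in $n$. If $e=0$, then (c) holds. Assume that $e\geq1$ and that (a) fails, and let $U(N)$ be the coefficient of $n^e$ in $P$.

Let $\rho$ be a root of multiplicity $k$ of $\partial_nP$, viewed as a polynomial in $n$ over the algebraic closure of $\bbQ(N)$. Then $(\rho,N)$ is a generic point of a curve on which $\partial_nP$ vanishes and $N$ is not constant. Since (a) fails, $\gamma=P(\rho,N)$ belongs to $\overline\bbQ$. Now $(n-\rho)^{k+1}$ divides $P-\gamma$. Applying the derivation $\partial_N$, which extends to the algebraic closure and kills $\gamma$, we see that $(n-\rho)^k$ divides $\partial_NP$. This holds for all roots, so $\partial_nP$ divides $\partial_NP$ in $\bbQ(N)[n]$. Comparing degrees we obtain
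\begin{equation}\label{4.1}
\partial_NP=(an+b)\,\partial_nP\quad\mbox{with }a,b\in\bbQ(N).
\end{equation}

Let $V(N)$ be the coefficient of $n^{e-1}$ in $P$ divided by $eU(N)$, and put $w=n+V(N)$. Then $P=\sum_{i=0}^ec_i(N)w^i$ with $c_e=U$ and $c_{e-1}=0$, and the rational functions $c_i$ have poles only at zeros of $U$. Equation (\ref{4.1}) becomes
\[
\sum_ic_i'w^i=(aw+\tilde b)\sum_iic_iw^{i-1}\quad\mbox{with }\tilde b\in\bbQ(N).
\]
The coefficient of $w^{e-1}$ gives $\tilde b=0$. Hence $c_i'=iac_i$ for all $i$, and the case $i=e$ gives $a=U'/(eU)$. Let $u$ be a branch of $U^{1/e}$ on a simply connected complex domain without zeros of $U$. There each $c_i$ is a constant multiple of $u^i$, so
\begin{equation}\label{4.2}
P(n,N)=R\big(u(N)n+u(N)V(N)\big)
\end{equation}
for a complex polynomial $R$ of degree $e$.

If $U$ is constant, then so is $u$, and $V\in\bbQ[N]$. Since $P$ is not a ridge polynomial, $\deg V\geq2$, and (\ref{4.2}) yields (c) with $D=e\deg V$.

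If $U$ has a zero $\theta$, use (\ref{4.2}) on a small slit disc centered at $\theta$ and let $N\to\theta$. Then $u\to0$, while $uV$ stays bounded because $R(uV)=P(0,N)$ does. Thus $P(n,N)-P(0,N)\to0$ for each fixed $n$, which is (b).
\end{proof}

\subsection{Couplings modulo primes}
In cases (a) and (b) we will correlate $N$ with the starting point $x$ while keeping each of them uniformly distributed. Uniformity of $N$ is what will allow us to treat any set $\cN$ of positive upper density. Only primes not dividing the denominators of $P$ are used, so $P$ is well defined modulo their powers.

\begin{lemma}\label{lem4.3}
Suppose that $P$ satisfies (a) or (b) of Lemma \ref{lem4.2}. Then there are a set $\cP$ of primes, moduli $q_p\in\{p,p^2\}$ and random pairs $(x_p,N_p)\in\bbZ_{q_p}^2$, $p\in\cP$, with uniform marginals and with the following property. If $n_p$ is uniform in $\bbZ_{q_p}$ and independent of $(x_p,N_p)$, then the variables $Y_p=x_p+P(n_p,N_p)$ satisfy (\ref{3.3}).
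\end{lemma}

\begin{proof}
Recall that for any number field $K$, the sum of $1/p$ over the primes $p$ lying below a prime ideal of degree one diverges. In both cases $\cP$ will consist of all large such primes for a suitable $K$. Implied constants do not depend on $p$.

In case (b) take $K=\bbQ(\theta)$ and $q_p=p$. The minimal polynomial of $\theta$ divides $P(n,N)-P(0,N)$ and has a root $\theta_p$ modulo $p$. So $P(n,\theta_p)$ equals the same residue $\gamma_p$ for all $n\in\bbZ_p$. With probability $1/p$ put $(x_p,N_p)=(-\gamma_p,\theta_p)$. With the remaining probability choose $x_p\ne-\gamma_p$ and $N_p\ne\theta_p$ independently and uniformly. Both marginals are uniform. The nonzero polynomial $P-\gamma_p$ has $O(p)$ zeros in $\bbZ_p^2$, whence
\[
b_p=\frac1p+\frac{p-1}p\cdot\frac{1-O(1/p)}{p-1}=\frac2p-O(p^{-2}),
\]
and (\ref{3.3}) follows.

In case (a) take $q_p=p^2$. Let $F(n,N)=0$ be an absolutely irreducible equation of the curve. Let $H(N,y)=0$ be an absolutely irreducible equation of its image under $(n,N)\mapsto(N,P(n,N))$, and let $K$ contain the coefficients of $F$ and $H$. Since $N$ and $P$ are nonconstant on the curve, $F$ involves $n$ and $H$ involves $N$. The polynomial $F$ divides $\partial_nP$ and $H(N,P)$. It is coprime to $\partial_NP$, for otherwise $dP$ would vanish on the curve.

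All these properties, including absolute irreducibility, survive reduction modulo all but finitely many prime ideals of $K$ (see \cite[Ch.~V]{Sc}). By Weil's theorem, for $p\in\cP$ the reduced curve $F=0$ has $p+O(\sqrt p)$ points in $\bbZ_p^2$. By B\'ezout's theorem $\partial_NP$ vanishes at only $O(1)$ of them. Irreducibility shows that no specialization $F(\cdot,N)$ or $H(\cdot,y)$ is identically zero modulo the prime ideal. Hence each value of $N$, and then also each value of $P$, occurs at $O(1)$ points of the curve. So for a constant $c>0$ we can select greedily at least $cp$ points $(n^{(i)},N^{(i)})\in\bbZ_p^2$ such that
\[
\partial_nP(n^{(i)},N^{(i)})=0,\qquad\partial_NP(n^{(i)},N^{(i)})\ne0,
\]
the $N^{(i)}$ are distinct, and the values $P(n^{(i)},N^{(i)})$ are distinct.

For each $i$ and each of the $p$ lifts $N\in\bbZ_{p^2}$ of $N^{(i)}$ set
\[
\phi(N)=-P(n,N)\in\bbZ_{p^2},\quad\mbox{where }n\equiv n^{(i)}\pmod p.
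\]
By Taylor's formula this does not depend on the lift $n$, and different lifts $N$ give different values. Different $i$ give different values already modulo $p$. Thus $\phi$ is an injection defined on at least $cp^2$ residues. Extend it to a permutation of $\bbZ_{p^2}$, choose $N_p$ uniformly and put $x_p=\phi(N_p)$. Then $Y_p=0$ whenever $(n_p,N_p)$ reduces modulo $p$ to a selected point. Hence $b_p\geq c/p$, which gives (\ref{3.3}) for large $p$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2.1}}\label{subsec4.3}
We begin with (ii). Let $\delta>0$ be the upper density of $\cN$. Take $\la$ from Lemma \ref{lem4.1}, and from now on write $P$ for the scalar polynomial $\la\cdot P$. We will verify the assumption of Lemma \ref{lem3.1}. The left hand side of (\ref{3.1}) is now the proportion of $n\leq N$ with $x+P(n,N)\in E$. It suffices to consider $\ve<\delta$.

Suppose that $P$ satisfies (a) or (b) of Lemma \ref{lem4.2}. Take the variables from Lemma \ref{lem4.3} independently for different primes, and apply Lemma \ref{lem3.2} with $\ve^2/4$. We obtain $q$, a set $E\subset\bbZ_q$ with $|E|\leq\ve q$, and a random pair $(x,N)\in\bbZ_q^2$ with uniform marginals. By Markov's inequality, with probability at least $1-\ve/2$,
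\begin{equation}\label{4.3}
|\{n\in\bbZ_q:\,x+P(n,N)\in E\}|\geq(1-\ve/2)q.
\end{equation}
At least $\delta q$ residue classes modulo $q$ contain infinitely many elements of $\cN$. As $N$ is uniform, with probability at least $\delta/2$ it is such a class and (\ref{4.3}) holds. As $x$ is uniform, at least $\delta q/2$ residues $x$ occur in this event. For each of them (\ref{3.1}) holds for all large elements of $\cN$ in the corresponding class, as required.

Suppose now that $P$ satisfies (c). There are arbitrarily large $M$ with $|\cN\cap(M,2M]|\geq\delta M/2$. For such $M$ put $q=\lceil2^{D+1}|c|M^D\rceil$, and let $E$ consist of the residues of the integers $y$ with $|y|\leq\ve q/3$. To $N\in\cN\cap(M,2M]$ assign the interval
\[
J_N=\big[-cN^D,\ -cN^D+|c|M^{D-1}\big).
\]
If $x\in J_N$ is an integer and $1\leq n\leq N$, then $x+P(n,N)=O(M^{D-1})$, so $x+P(n,N)\in E$ when $M$ is large. The intervals $J_N$ are disjoint and lie in an interval of length less than $q$. For large $M$ each of them contains at least $|c|M^{D-1}/2$ integers; for $D=1$ this is so because $c$ is then an integer. Thus (\ref{3.1}) holds for at least $\delta|c|M^D/4\geq2^{-D-4}\delta q$ residues, while $|E|\leq\ve q$. This proves (ii).

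For (i) fix $s$, let $N=s+pM$, and put $a(m)=f(T^{R(pm+qs)}x)$. Then
\begin{equation}\label{4.4}
A^P_Nf(x)=\frac1N\sum_{m=qM+1}^{qM+N}a(m).
\end{equation}
By the theorem quoted before (\ref{2.3}), for a.e.\ $x$ both limits $a_\pm=\lim_{L\to\infty}L^{-1}\sum_{m=1}^La(\pm m)$ exist. The endpoints of the sum in (\ref{4.4}), divided by $N$, tend to $q/p$ and $q/p+1$. Hence (\ref{4.4}) converges to a convex combination of $a_+$ and $a_-$. \qed

\section{Several functions and the Pinsker factor}\label{sec5}

In this section we prove Theorem \ref{thm2.2}. The use of the remote past together with a polynomial maximal inequality goes back to \cite{DL}. For arrays one cannot pass to a lacunary sequence of $N$'s, since the sums for $N$ and $N+1$ may have no common terms. We will use an exponential estimate which is summable over all $N$.

\subsection{Half-space filtrations}
For a finite partition $\alpha$ and a primitive $\la\in\bbZ^d$ set
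\begin{equation}\label{5.1}
\cF_t=\Pi\vee\bigvee_{\la\cdot v\leq t}T^{-v}\alpha,\qquad t\in\bbZ,
\end{equation}
so that $T^{-v}\cF_t=\cF_{t+\la\cdot v}$. The following fact is classical, and we recall its proof.

\begin{lemma}\label{lem5.1}
$\bigcap_t\cF_t=\Pi$ modulo null sets.
\end{lemma}

\begin{proof}
Choose a basis of $\bbZ^d$ in which $\la\cdot v$ is the first coordinate, and let $\prec$ be the lexicographic order. For an invariant $\sigma$-algebra $\cA$ the conditional entropy of the action satisfies (see \cite{Co,WZ})
\begin{gather*}
h(\alpha|\cA)=H\Big(\alpha\,\Big|\,\cA\vee\bigvee_{v\prec0}T^{-v}\alpha\Big),\\
h(\alpha\vee\beta|\cA)=h(\beta|\cA)+h(\alpha|\cA\vee\beta_\infty),
\end{gather*}
where $\beta_\infty=\bigvee_vT^{-v}\beta$. Let $\beta$ be a finite partition measurable with respect to the invariant $\sigma$-algebra $\bigcap_t\cF_t$. Then $\beta_\infty\subset\cF_{-1}$, and the first formula gives $h(\alpha|\Pi\vee\beta_\infty)=h(\alpha|\Pi)$. Also $h(\alpha\vee\beta|\Pi)=h(\alpha|\Pi)$, since $\beta\subset\Pi\vee\alpha_\infty$. By the second formula $h(\beta|\Pi)=0$. As $\Pi$ has zero entropy, $h(\beta)=0$, and so $\beta\subset\Pi$.
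\end{proof}

\subsection{A martingale estimate}
By (\ref{2.4}) we can fix a primitive $\la$, outside of finitely many proper subspaces, such that each $\la\cdot P_j$ depends on $n$ and each $\la\cdot(P_i-P_j)$, $i\ne j$, is nonconstant. We call a bounded function $g$ a \emph{difference at time} $t$ if it is $\cF_t$-measurable and $E(g|\cF_{t-1})=0$. Then $T^vg$ is a difference at time $t+\la\cdot v$.

\begin{lemma}\label{lem5.2}
Let $J\subset\{1,\dots,\ell\}$ be nonempty. Let $g_j$ be a difference at time $t_j$ for $j\in J$, and a bounded $\Pi$-measurable function for $j\notin J$. Then $A_N(g_1,\dots,g_\ell)\to0$ a.e.
\end{lemma}

\begin{proof}
Put $\tau_j(n,N)=t_j+\la\cdot P_j(n,N)$ for $j\in J$, and $\tau=\max_{j\in J}\tau_j$. For all large $N$ the polynomials $\tau_j(\cdot,N)$ are nonconstant and pairwise distinct. Fix such an $N$. After discarding $O(1)$ values of $n$, the numbers $\tau_j(n,N)$, $j\in J$, are distinct. In the product $\prod_jT^{P_j(n,N)}g_j$ exactly one factor is then a difference at time $\tau(n,N)$, and all the others are $\cF_{\tau(n,N)-1}$-measurable. So the product is itself a difference at time $\tau(n,N)$.

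Let $\xi_t$ be the sum of the remaining products with $\tau(n,N)=t$. The number of such $n$ is at most the sum of the degrees of the $P_j$. Thus the $\xi_t$ are martingale differences bounded by a constant $C$ independent of $N$, and at most $N$ of them are nonzero. By the Azuma--Hoeffding inequality,
\begin{equation}\label{5.2}
\mu\Big\{\Big|\sum_t\xi_t\Big|>\ve N\Big\}\leq2\exp\big(-\ve^2N/(2C^2)\big).
\end{equation}
The discarded terms contribute $O(1/N)$ to the average, so the Borel--Cantelli lemma gives the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm2.2}}
We may assume that all $r_j$ are finite. Define $r>1$ by $1/r=\sum_j1/r_j$. For a sequence $(z_N)$ let $\cM(z_N)$ denote $\sup_MM^{-1}\sum_{N=1}^M|z_N|$ in case (i), and $\sup_N|z_N|$ in case (ii).

First, $f\mapsto\cM(A_N^{P_j}|f|)$ is bounded on $L^r$ for each $j$. In case (ii), if $P_j=R(pn+qN)$, then
\[
A_N^{P_j}|f|\leq\frac1N\sum_{|m|\leq(p+|q|)N}T^{R(m)}|f|,
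\]
and we apply (\ref{2.3}) to $R(m)$ and $R(-m)$. In case (i), splitting the range of $N$ into dyadic blocks gives
\[
\frac1M\sum_{N=1}^MA_N^{P_j}|f|\leq8\sup_{L\geq1}\frac1{L^2}\sum_{n,N=1}^LT^{P_j(n,N)}|f|,
\]
and we apply (\ref{2.3}) with $k=2$. Put $s_j=r_j/r$, so that $\sum_j1/s_j=1$. H\"older's inequality gives
\[
\cM\big(A_N(f_1,\dots,f_\ell)\big)\leq\prod_{j=1}^\ell\Big(\cM\big(A_N^{P_j}|f_j|^{s_j}\big)\Big)^{1/s_j},
\]
and one more application of it yields
\begin{equation}\label{5.3}
\big\|\cM\big(A_N(f_1,\dots,f_\ell)\big)\big\|_r\leq C\prod_{j=1}^\ell\|f_j\|_{r_j}.
\end{equation}
Conditional expectation is a contraction on each $L^{r_j}$. Hence (\ref{5.3}) and multilinearity show that the tuples $(f_1,\dots,f_\ell)$ for which the required convergence holds form a closed subset of $\prod_jL^{r_j}$.

It is therefore enough to consider functions $f_j$ measurable with respect to one finite partition $\alpha$. Use the filtration (\ref{5.1}) of this partition and set
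\[
f_j^{(L)}=E(f_j|\Pi)+\sum_{-L<t\leq0}\big(E(f_j|\cF_t)-E(f_j|\cF_{t-1})\big).
\]
By Lemma \ref{lem5.1} and the reverse martingale theorem, $f_j^{(L)}\to f_j$ in $L^{r_j}$. Moreover, $E(f_j^{(L)}|\Pi)=E(f_j|\Pi)$. For the tuple $(f_j^{(L)})$ the quantity $D_N$ thus expands into finitely many averages of the kind considered in Lemma \ref{lem5.2}. It tends to zero a.e., and then so do the Ces\`aro means of its absolute value. Letting $L\to\infty$ completes the proof. \qed

\section{Linear arrays under mixing}\label{sec6}

\subsection{Proof of Theorem \ref{thm2.4}(i)}
Renumber the exponents so that $\kappa=p_2q_1-p_1q_2\ne0$. Let $S$ be a mixing rank one transformation of a probability space $(Y,\nu)$. Such transformations exist by \cite{Or}, and they are mixing of all orders by \cite{Kal,Ry}. Rank one provides a sequence of towers of disjoint levels $F_h,SF_h,\dots,S^{h-1}F_h$, with $h\to\infty$ and total measure tending to one, such that every measurable set is approximated in measure by unions of levels.

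Take $f:Y\to\{-1,1\}$ with $\int fd\nu=0$, and on $Y\times Y$ put
\[
T=S^{p_2}\times S^{p_1},\qquad f_1=f\otimes1,\qquad f_2=1\otimes f,\qquad f_j=1\ \mbox{ for }j>2.
\]
Then $T$ is mixing of all orders, and
\begin{equation}\label{6.1}
A_N(y,y')=\frac1N\sum_{n=1}^Nf\big(S^{p_1p_2n+p_2q_1N}y\big)\,f\big(S^{p_1p_2n+p_1q_2N}y'\big).
\end{equation}
Up to the measure preserving change of variables $S^{p_2q_1N}\times S^{p_1q_2N}$, this is the usual ergodic average of $f\otimes f$ for the ergodic transformation $(S\times S)^{p_1p_2}$. Hence $A_N\to0$ in $L^2$.

Choose functions $g_h$ with values $\pm1$, constant on each level of the tower of height $h$, and numbers $0<\eta_h\to0$ with $\nu\{f\ne g_h\}\leq\eta_h^2$. Call a column $\{z,Sz,\dots,S^{h-1}z\}$, $z\in F_h$, good if $f\ne g_h$ at no more than $\eta_hh$ of its points. By Markov's inequality the union of the good columns has measure tending to one.

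Let $L=|p_1p_2|+|p_2q_1|+|p_1q_2|$. Denote by $\Gamma_h$ the set of pairs $(y,y')$ of points in good columns which lie on levels $a$ and $a+\kappa N$, respectively, for some integers
\[
\frac h3\leq a\leq\frac{2h}3,\qquad\frac h{8L}\leq N\leq\frac h{4L}.
\]
Since $\kappa\ne0$, different pairs $(a,N)$ give different pairs of levels, so $(\nu\times\nu)(\Gamma_h)\to1/(24L)$. For $(y,y')\in\Gamma_h$ and the corresponding $N$, the two points in the $n$th term of (\ref{6.1}) stay in their columns and lie on the same level $a+p_1p_2n+p_2q_1N$. These levels are distinct for different $n$. Hence all but $2\eta_hh$ terms equal $1$, and
\[
A_N(y,y')\geq1-32L\eta_h.
\]
The set of pairs belonging to infinitely many $\Gamma_h$ has positive measure, and on it $\limsup_NA_N=1$. By (\ref{6.1}), the function $\limsup_NA_N$ is invariant under $(S\times S)^{p_1p_2}$. Therefore it equals $1$ a.e. \qed

\subsection{Proof of Theorem \ref{thm2.4}(ii)}
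The theorem of \cite{OA} states that
\[
\frac1M\sum_{m=1}^M\prod_{i=1}^kT^{im}g_i\longrightarrow\prod_{i=1}^k\int g_id\mu\quad\mbox{a.e.}
\]
for every invertible mixing $T$, every $k\geq2$ and all bounded $g_i$. Write $P_j=c_j(pn+qN)$ with coprime $p\geq1$ and $q$, and with distinct positive integers $c_j$. For $N=s+pM$ the average $A_N(f_1,\dots,f_\ell)$ equals the right hand side of (\ref{4.4}) with
\[
a(m)=\prod_{j=1}^\ell(T^p)^{c_jm}\big(T^{c_jqs}f_j\big)(x).
\]
Apply the quoted theorem to $T^p$ and $T^{-p}$, taking the missing functions equal to $1$. It gives $a_+=a_-=\prod_j\int f_jd\mu$ a.e. As in Section \ref{subsec4.3}, the averages converge to this number along each residue class modulo $p$, and hence along all $N$. \qed

\begin{thebibliography}{EMV}

\bibitem[BJR]{BJR} A. Bellow, R. Jones and J. Rosenblatt, \emph{Convergence for moving averages}, Ergodic Theory Dynam. Systems 10 (1990), 43--62.

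\bibitem[Be]{Be} V. Bergelson, \emph{Weakly mixing PET}, Ergodic Theory Dynam. Systems 7 (1987), 337--349.

\bibitem[Bo1]{Bo1} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Publ. Math. IH\'ES 69 (1989), 5--45.

\bibitem[Bo2]{Bo2} J. Bourgain, \emph{Double recurrence and almost sure convergence}, J. Reine Angew. Math. 404 (1990), 140--161.

\bibitem[BM]{BM} Z. Buczolich and R. D. Mauldin, \emph{Divergent square averages}, Ann. of Math. 171 (2010), 1479--1530.

\bibitem[Co]{Co} J.-P. Conze, \emph{Entropie d'un groupe ab\'elien de transformations}, Z. Wahrsch. Verw. Gebiete 25 (1972), 11--30.

\bibitem[DL]{DL} J.-M. Derrien and E. Lesigne, \emph{Un th\'eor\`eme ergodique polynomial ponctuel pour les endomorphismes exacts et les K-syst\`emes}, Ann. Inst. H. Poincar\'e Probab. Statist. 32 (1996), 765--778.

\bibitem[EMV]{EMV} J. Ellenberg, Ph. Michel and A. Venkatesh, \emph{Linnik's ergodic method and the distribution of integer points on spheres}, in: Automorphic Representations and $L$-functions, Tata Inst. Fund. Res., Mumbai, 2013, 119--185.

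\bibitem[Fu]{Fu} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977), 204--256.

\bibitem[HK]{HK} Y. Hafouta and Yu. Kifer, \emph{Nonconventional Limit Theorems and Random Dynamics}, World Scientific, Singapore, 2018.

\bibitem[JR]{JR} A. del Junco and J. Rosenblatt, \emph{Counterexamples in ergodic theory and number theory}, Math. Ann. 245 (1979), 185--197.

\bibitem[Ka]{Ka} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. 49 (1948), 214--224.

\bibitem[Kal]{Kal} S. Kalikow, \emph{Twofold mixing implies threefold mixing for rank one transformations}, Ergodic Theory Dynam. Systems 4 (1984), 237--259.

\bibitem[KW]{KW} Y. Katznelson and B. Weiss, \emph{Commuting measure-preserving transformations}, Israel J. Math. 12 (1972), 161--173.

\bibitem[Ki]{Ki} Yu. Kifer, \emph{Ergodic theorems for nonconventional arrays and an extension of the Szemer\'edi theorem}, arXiv:1702.05628.

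\bibitem[LaV]{LaV} P. LaVictoire, \emph{Universally $L^1$-bad arithmetic sequences}, J. Anal. Math. 113 (2011), 241--263.

\bibitem[Ma]{Ma} \'A. Magyar, \emph{Diophantine equations and ergodic theorems}, Amer. J. Math. 124 (2002), 921--953.

\bibitem[MT]{MT} M. Mirek and B. Trojan, \emph{Discrete maximal functions in higher dimensions and applications to ergodic theory}, Amer. J. Math. 138 (2016), 1495--1532.

\bibitem[OA]{OA} OpenAI, \emph{Pointwise multiple ergodic averages for mixing transformations}, preprint, October 2026, github.com/openai/math.

\bibitem[Or]{Or} D. Ornstein, \emph{On the root problem in ergodic theory}, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. II, Univ. California Press, 1972, 347--356.

\bibitem[Ry]{Ry} V. V. Ryzhikov, \emph{Joinings and multiple mixing of finite rank actions}, Funct. Anal. Appl. 27 (1993), 128--140.

\bibitem[Sc]{Sc} W. M. Schmidt, \emph{Equations over Finite Fields: An Elementary Approach}, Lecture Notes in Math. 536, Springer, Berlin, 1976.

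\bibitem[WZ]{WZ} T. Ward and Q. Zhang, \emph{The Abramov--Rokhlin entropy addition formula for amenable group actions}, Monatsh. Math. 114 (1992), 317--329.

\bibitem[Xi]{Xi} R. Xiao, \emph{Polynomial ergodic averages of measure-preserving systems acted by $\bbZ^d$}, arXiv preprint.

\end{thebibliography}
\end{document}
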